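# Global consensus with nonconvex input constraints on directed networks: linear protocols work for double integrators exactly under detailed balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the directed networks on which a linear protocol yields global consensus of double integrators with constrained inputs. If every strongly connected component is detailed balanced, then all positive position and velocity gains work, for all compact and possibly nonconvex constraint sets that contain a neighborhood of the origin. Otherwise there are symmetric saturation levels for which every linear protocol with positive position gains has a solution diverging like $t^2$. The protocol may be dynamic, sampled or delayed, and may use absolute velocities. On circulant graphs the divergence occurs with identical saturation levels as soon as the weights are not symmetric. No balance condition is needed for neutrally stable agents, or for double integrators under a static nonlinear protocol. The analysis rests on self-similar solutions of a relay system, two fixed-point arguments, and a convex potential for nonconvex projections. A closed-form example is given.

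## I. Introduction

Actuators are bounded, and the sensing relations in a network are seldom symmetric. The simplest consensus algorithm passes a linear combination of relative positions and velocities to a saturating actuator. It is therefore basic to ask on which directed networks this algorithm converges from every initial state.

Bounded consensus laws for double integrators on undirected graphs appear in [2], and saturated single integrators on directed graphs are treated in [3]. For neutrally stable agents and double integrators, article [4] proved global consensus under linear protocols on undirected and on detailed balanced graphs. Article [5] obtained discrete-time results on undirected graphs. The static protocols of [6], and those of [7] for identical agents, have the same kind of symmetry requirement. As noted in [8], static linear designs without detailed balance have been confined to single integrators.

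Global results on general directed graphs usually draw on further information, such as the controller states of neighbors [8], [9]. The recent directed result [10] is local. Lin, Ren and Gao [1] pointed out that the results of [2]–[5] are hard to extend to directed graphs and nonconvex sets. They handled both features, together with switching and delays, by constraining the velocity instead of the input and by using absolute velocities. To our knowledge, it has remained open whether detailed balance is a real requirement or only a feature of the known Lyapunov functions.

In this paper, we show that it is a real requirement for double integrators, and that it is exactly the right one. We also remove it for neutrally stable agents, and we give a static nonlinear protocol for double integrators that does not need it. All positive results allow different nonconvex constraint sets for different agents.

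The main work is the necessity proof. Far from consensus a saturated linear protocol acts like a relay driven by positions alone. On every graph without detailed balance we construct an expanding self-similar solution of this relay system. We then show that each linear protocol has a solution that follows it forever. Expanding relay oscillations go back to Fuller [11], who used them for a single chain of three or more integrators. Here each agent has order two, and the network causes the growth. We also use Asplund's convex function of a closed set [12], the Lyapunov–Perron method, and Teel's nested saturations [13].

## II. Notations and Preliminaries

**Notations.** $\|\cdot\|$ is the Euclidean norm, $\mathbf 1$ is the vector of ones, and $\partial f$ is the subdifferential of a convex function $f$. Network matrices act blockwise on stacked vectors. The letters $c$ and $C$ denote positive constants that may change from line to line.

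The graph $\mathcal G$ has nodes $1,\dots,n$ and weights $a_{ij}\ge0$, with $a_{ii}=0$. Node $j$ is a neighbor of $i$ if $a_{ij}>0$. The Laplacian is defined by $(Lx)_i=\sum_ja_{ij}(x_i-x_j)$. A *component* is a strongly connected component. We order the components so that the neighbors of each node lie in its own component or an earlier one. If $\mathcal G$ has a directed spanning tree, only the first component, called the *root*, has no outside neighbors.

For a component $\mathcal C$, let $M$ be the corresponding principal submatrix of $L$. Let $\pi>0$, with $\sum\pi_i=1$, be the left null vector of the Laplacian of the subgraph induced on $\mathcal C$. Put $\Pi=\operatorname{diag}(\pi)$. Put $Q=I-\mathbf 1\pi^T$ for the root and $Q=I$ otherwise. Then $Q(Lx)_{\mathcal C}=(Lx)_{\mathcal C}$ for all $x$.

The component is *detailed balanced* if $\pi_ia_{ij}=\pi_ja_{ji}$ for all $i,j\in\mathcal C$. By Kolmogorov's criterion [14], this holds if and only if, around every cycle of distinct nodes in $\mathcal C$, the product of the weights is the same in both directions.

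We use the Poincaré–Miranda theorem [15]: a continuous map from a box in $\mathbb R^N$ to $\mathbb R^N$ has a zero if, for each $l$, its $l$th entry is negative on one of the two $l$th faces and positive on the other.

We also use a chain rule. If $f$ is finite and convex and $z$ is absolutely continuous, then for almost all $t$,
$$\tfrac{d}{dt}f(z(t))=u^T\dot z(t)\quad\text{for every }u\in\partial f(z(t)).$$
This holds because $s\mapsto f(z(s))-u^Tz(s)$ has a minimum at $s=t$.

## III. Model and Problem Statement

Consider the agents
$$\dot x_i=v_i,\qquad \dot v_i=u_i,\qquad x_i,v_i\in\mathbb R^r,\tag{1}$$
and write $y=Lx$. Agent $i$ issues a command $z_i$, and its actuator applies a point of the constraint set $V_i$ nearest to $z_i$.

**Assumption 1.** Each $V_i$ is compact and contains the ball of radius $\underline\rho>0$ about the origin.

**Assumption 2.** $\mathcal G$ has a directed spanning tree.

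No convexity is assumed, so the nearest point may not be unique. Define the convex function
$$\Phi_i(z)=\max_{u\in V_i}\big(u^Tz-\tfrac12\|u\|^2\big)=\tfrac12\|z\|^2-\tfrac12\operatorname{dist}(z,V_i)^2 .$$
The maximizers are the nearest points, and $\partial\Phi_i(z)$ is their convex hull. We admit every solution with
$$u_i(t)\in\partial\Phi_i(z_i(t))\quad\text{for almost all }t.\tag{2}$$
This covers all tie-breaking rules and sliding motions. For the static protocols below, solutions exist for all $t\ge0$ [16]. If $V_i=[-\rho_i,\rho_i]^r$, then (2) is the usual saturation with *level* $\rho_i$.

The standard protocol is
$$z_i=-\alpha y_i-\beta\dot y_i,\qquad\alpha,\beta>0.\tag{3}$$
More generally, a *linear protocol* has the form
$$z_i(t)=-\alpha_iy_i(t)+(\Omega_iv)(t),\qquad \alpha_i>0.\tag{4}$$
Here $\Omega_i$ is a causal linear operator on the velocity histories of agent $i$ and its neighbors. It acts on each coordinate separately, has measurable output, and satisfies $\|(\Omega_iv)(t)\|\le C\sup_{s\le t}\|v(s)\|$. The history for $t\le0$ is part of the initial state.

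Since $x_j(t-\tau)=x_j(t)-\int_{t-\tau}^tv_j$, the form (4) includes bounded time-varying delays, sampling, and stable linear filters with positive static position gain. It also includes absolute velocity damping. With saturation, the closed loop is globally Lipschitz, so its solutions are unique and depend continuously on the initial state.

A protocol achieves *global consensus* if $x_i-x_j\to0$ and $v_i-v_j\to0$ for all $i,j$ along every solution. Under Assumption 2, this means $y\to0$ and $\dot y\to0$.

## IV. Main Results

**Theorem 1.** Under Assumption 2, the following statements are equivalent.

- (a) Every component of $\mathcal G$ is detailed balanced.
- (b) For all sets satisfying Assumption 1 and all $\alpha,\beta>0$, protocol (3) achieves global consensus.
- (c) For all saturation levels $\rho_1,\dots,\rho_n>0$, some linear protocol achieves global consensus.

If (a) fails, there are levels, depending only on $\mathcal G$, for which every linear protocol has a solution with
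$$\limsup_{t\to\infty}\ t^{-2}\max_{i,j}\|x_i(t)-x_j(t)\|>0.\tag{5}$$

The levels in Theorem 1 are in general unequal. The next theorem treats equal levels. A graph on $\mathbb Z/n\mathbb Z$ is *circulant* if $a_{ij}=a_{j-i}$.

**Theorem 2.** Let $\mathcal G$ be circulant and satisfy Assumption 2, and let all agents have the same saturation level. Some linear protocol achieves global consensus if and only if $a_l=a_{-l}$ for all $l$. Otherwise every linear protocol has a solution satisfying (5).

The obstruction disappears if either the agents or the protocol are changed.

**Theorem 3.** Replace (1) by $\dot x_i=Ax_i+Bu_i$, where $(A,B)$ is stabilizable and $\sup_{t\ge0}\|e^{At}\|<\infty$. There is a matrix $K$, depending only on $(A,B)$, with the following property. Under Assumptions 1 and 2, for all sufficiently small $\varepsilon>0$, the protocol $z_i=-\varepsilon K(Lx)_i$ gives $x_i-x_j\to0$ along every solution.

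**Theorem 4.** Let $\sigma(p)=p/\max\{\|p\|,1\}$. Under Assumptions 1 and 2, there are $\beta,\gamma>0$ such that the protocol
$$z_i=-\beta\dot y_i-\gamma\sigma(y_i)\tag{6}$$
achieves global consensus for (1).

**Remark 1.** For saturation, the implication (a)$\Rightarrow$(b) is essentially that of [4], and we adapt the usual energy argument to nonconvex sets. The converse is the main contribution. By Theorem 2, an arbitrarily small asymmetry in an undirected ring of three or more agents defeats every linear protocol, however strong the damping.

**Remark 2.** The discrete-time model $x(k+1)=x(k)+Tv(k)$, $v(k+1)=v(k)+Tu(k)$ is the sampled form of (1) in the position variable $x+Tv/2$. The divergence results therefore apply to it as well. They do not conflict with [1], where the velocities are bounded. Our positive results concern fixed graphs without delays, so they do not contain the theorem of [1].

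### A. Sufficiency of Detailed Balance in the Proof of Theorem 1

**Lemma 1.** Under Assumption 1, $\partial\Phi_i(z)=\{z\}$ when $\|z\|<\underline\rho$. For all $z$ and all $u\in\partial\Phi_i(z)$,
$$c\|z\|\min\{\|z\|,1\}\le\Phi_i(z)\le u^Tz,\qquad\|u\|\le C\min\{\|z\|,1\}.$$

**Proof:** We have $\Phi_i(z)=\|z\|^2/2$ for $\|z\|\le\underline\rho$. Since $V_i$ is bounded, this gives the first claim and the bound on $u$. For the lower bound, insert $z\min\{1,\underline\rho/\|z\|\}$ in the definition of $\Phi_i$. Finally, $\Phi_i(z)\le u^Tz$ follows from convexity and $\Phi_i(0)=0$. ∎

**Lemma 2.** Under Assumption 2, every component satisfies $w^T\Pi Mw\ge c\|Qw\|^2$ for all $w$. If $Q\zeta=\zeta$, then
$$(w^T\Pi\zeta)^2\le C\|\zeta\|^2\,w^T\Pi Mw.$$

**Proof:** Put $g_i=\sum_{j\notin\mathcal C}a_{ij}$. By the definition of $\pi$,
$$w^T\Pi Mw=\tfrac12\sum_{i,j\in\mathcal C}\pi_ia_{ij}\|w_i-w_j\|^2+\sum_{i\in\mathcal C}\pi_ig_i\|w_i\|^2 .$$
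This form vanishes only if $Qw=0$, which gives the first claim. The second follows from $w^T\Pi\zeta=(Qw)^T\Pi\zeta$. ∎

In particular, $M$ is invertible on the range of $Q$.

**Proof of (a)$\Rightarrow$(b):** We show by induction over the components that $y$, $\dot y$ and $u$ decay exponentially. Restrict all vectors to a component $\mathcal C$. Then
$$\ddot y=Mu-d,\qquad d_i=\sum_{j\notin\mathcal C}a_{ij}u_j,\tag{7}$$
where $d=0$ for the root and $d$ decays exponentially otherwise.

By (a), the matrix $S=\Pi M$ is symmetric. Let $\hat v=v$ for the root and $\hat v=M^{-1}\dot y$ otherwise, so that $\dot y=M\hat v$. For
$$W=\sum_{i\in\mathcal C}\pi_i\Phi_i(z_i)+\frac\alpha2\hat v^TS\hat v,$$
the chain rule gives
$$\dot W=-\beta u^TSu+(\beta u-\alpha\hat v)^T\Pi d\le-\beta u^TSu+C\|d\|(1+\sqrt W).$$
The last step uses that $S$ is positive definite for a component other than the root.

Hence $W$ is bounded and $\int_0^\infty u^TSu\,dt<\infty$. It follows that $z$, $\dot y$ and $\dot z$ are bounded. Lemmas 1 and 2 with $\zeta=z$ give $u^TSu\ge c\min\{\|z\|,1\}^2$. Thus $z\to0$ by Barbalat's lemma.

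Eventually $u=z$, and then $\ddot y=-M(\alpha y+\beta\dot y)-d$. On the range of $Q$, the eigenvalues of $M$ are real and positive. This linear system is therefore exponentially stable, which completes the induction. ∎

### B. Diverging Solutions in the Proofs of Theorems 1 and 2

Fix a component $\mathcal C$ and levels $\rho_i$, $i\in\mathcal C$. A *spiral* is a $C^1$, piecewise quadratic function $x^*:(0,\infty)\to\mathbb R^{\mathcal C}$ such that, for some $\lambda>1$,
$$x^*(\lambda t)=-\lambda^2x^*(t),\qquad\ddot x_i^*=-\rho_i\operatorname{sgn}y_i^*,\qquad y^*=Mx^*,$$
and all zeros of each $y_i^*$ are simple.

Three lemmas prepare the proofs. Lemma 3 shows that a spiral forces divergence under every linear protocol. Lemma 4 is an algebraic statement about rings. Lemma 5 uses it to construct a spiral whenever detailed balance fails.

**Lemma 3.** If a spiral exists, then every linear protocol has a solution satisfying (5), whatever the levels outside $\mathcal C$.

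**Proof:** Put all coordinates except the first at rest at zero. Do the same with all agents outside $\mathcal C$ from which $\mathcal C$ can be reached. These stay at zero, and a scalar system on $\mathcal C$ remains.

Replacing $x^*(t)$ by $a^{-2}x^*(at)$ for a suitable $a>0$, we may assume that no $y_i^*$ vanishes at $t=1$. Relabel time so that the initial instant is $\lambda^{k_0}$, and take a constant velocity history. For $k\ge k_0$ and $\tau\in[1,\lambda]$, set
$$X_k(\tau)=(-1)^k\lambda^{-2k}x(\lambda^k\tau),\qquad E_k=X_k-x^*,\qquad\xi_k=(E_k(1),E_k'(1)).$$
We will choose $\|\xi_{k_0}\|\le1$. Then $\|v(t)\|\le Ct$, and (4) gives
$$X_{k,i}''=-\rho_i\operatorname{sgn}(MX_k)_i\quad\text{whenever }|(MX_k)_i|\ge C\lambda^{-k}.\tag{8}$$
Also, $|X_{k,i}''|\le\rho_i$ always. All constants are independent of $k_0$ and $k$.

*Step 1) Linearization.* Put $\nu=\|\xi_k\|+\lambda^{-k}$, assume that $\nu$ is small, and write $E=E_k$. By (8), $E_i''$ vanishes except where $|y_i^*|\le|(ME)_i|+C\lambda^{-k}$. Since the zeros are simple, the set $\{|y_i^*|\le a\}\cap[1,\lambda]$ has measure at most $Ca$. Hence
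$$\|E'(\tau)\|\le C\nu+C\max_{[1,\tau]}\|E\|.$$
Gronwall's inequality yields $\|E\|+\|E'\|\le C\nu$ on $[1,\lambda]$.

So $E_i''$ is supported in windows of length $O(\nu)$ around the zeros $\tau_*$ of $y_i^*$. In such a window,
$$(MX_k)_i(\tau)=\dot y_i^*(\tau_*)(\tau-\tau_*)+(ME)_i(\tau_*)+O(\nu^2).$$
By (8), the integral of $E_i''$ over the window is
$$-\frac{2\rho_i}{|\dot y_i^*(\tau_*)|}(ME)_i(\tau_*)+O(\nu^2+\lambda^{-k}).$$
Since $\int|E_i''|=O(\nu)$, integrating twice gives
$$E_i(\tau)=E_i(1)+(\tau-1)E_i'(1)-\sum_{\tau_*}\frac{2\rho_i(\tau-\tau_*)_+}{|\dot y_i^*(\tau_*)|}(ME)_i(\tau_*)+O(\nu^2+\lambda^{-k}).$$

When the zeros are ordered in time, this is a triangular linear system for the values $E(\tau_*)$. Thus $E(\lambda)$ and $E'(\lambda)$ are linear in $\xi_k$, up to the same error. Now $\xi_{k+1}=-(\lambda^{-2}E(\lambda),\lambda^{-1}E'(\lambda))$. So there is a fixed matrix $\Gamma$ with
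$$\|\xi_{k+1}-\Gamma\xi_k\|\le C(\|\xi_k\|^2+\lambda^{-k}).\tag{9}$$

*Step 2) Choice of the initial state.* Choose $\mu\in(\lambda^{-1},1)$ that is not the modulus of an eigenvalue of $\Gamma$. Let $P_-$ and $P_+$ be the spectral projections for moduli below and above $\mu$. Negative powers of $\Gamma$ are taken on the range of $P_+$. Take $\delta$ small, and take $k_0$ with $\lambda^{-k_0}\le\delta^2$.

Let $\xi_{k_0}=a$ range over the closed ball of radius $\delta$ in the range of $P_+$. Fix a continuous $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Define
$$\chi_l=\prod_{j=0}^l\chi\Big(\frac{\|\xi_{k_0+j}\|}{\delta\mu^j}\Big),\qquad f_l=\chi_l\,(\xi_{k_0+l+1}-\Gamma\xi_{k_0+l}).$$
Each $f_l$ is continuous in $a$, and $\|f_l\|\le C\delta^2\mu^l$ by (9). Therefore
$$a\mapsto-\sum_{l\ge0}\Gamma^{-l-1}P_+f_l$$
is continuous and has norm at most $C\delta^2\le\delta$. By Brouwer's theorem it has a fixed point.

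For this initial state, suppose that $\chi_j=1$ for all $j<l$. Then
$$\xi_{k_0+l}=\sum_{j<l}\Gamma^{l-1-j}P_-f_j-\sum_{j\ge l}\Gamma^{l-1-j}P_+f_j .$$
This has norm at most $C\delta^2\mu^l\le\delta\mu^l$, so $\chi_l=1$. By induction $\xi_k\to0$. Hence $X_k\to x^*$ uniformly on $[1,\lambda]$. Since $Mx^*\not\equiv0$, (5) follows. ∎

For the next lemma, let $m\ge3$ and take indices modulo $m$. Suppose that
$$p_i>0,\qquad q_i\ge0,\qquad p_i+q_i\le1,\qquad\kappa=\prod_i(q_i/p_i)<1.$$
For $w\in\mathbb R^m$, put
$$\ell_i=p_iw_{i+1}+q_iw_{i-1},\qquad e_i=w_i(w_i-\ell_i).$$
Because $\kappa<1$, the equations
$$p_iJ_i-q_iJ_{i-1}=e_i,\qquad i=1,\dots,m,\tag{10}$$
have a unique solution, and each $J_i$ is a quadratic form in $w$. Define
$$F(w)=\sum_i\frac{J_i}{w_iw_{i+1}},\qquad\mathcal K=\{w:\ w_1,\dots,w_{m-1}>0>w_m,\ e_i>0\text{ for all }i\}.$$
The set $\mathcal K$ is open and convex, since its conditions are linear once the signs are fixed.

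**Lemma 4.** Given finitely many nonzero vectors $a\ge0$, there is a closed segment in $\mathcal K$ on which no $a^Tw$ vanishes and at whose endpoints $F$ has opposite signs.

**Proof:** *Step 1) Behavior near $w_k=0$.* By (10),
$$\frac{J_{k-1}}{w_{k-1}w_k}+\frac{J_k}{w_kw_{k+1}}=\frac{J_{k-1}\ell_k}{p_kw_{k-1}w_kw_{k+1}}+\frac{w_k-\ell_k}{p_kw_{k+1}}.\tag{11}$$
Suppose that $w_k=0$. Iterating (10) once around the ring gives
$$(1-\kappa)J_{k-1}=\sum_{i=k-m+1}^{k-1}c_ie_i,\qquad c_{k-1}p_{k-1}=1,\qquad c_{i-1}p_{i-1}=c_iq_i.$$
Now $e_i\ge p_iw_i(w_i-w_{i+1})+q_iw_i(w_i-w_{i-1})$. Grouping these terms by edges bounds the sum below by $w_{k-1}^2$ plus nonnegative multiples of squares. Hence $J_{k-1}\ge w_{k-1}^2$.

Consequently, as $w$ approaches a point whose only zero entry is the $k$th,
$$w_kF(w)\to\frac{J_{k-1}\ell_k}{p_kw_{k-1}w_{k+1}},\qquad\text{where }J_{k-1}>0.\tag{12}$$

*Step 2) $F$ takes both signs on $\mathcal K$.* Put $w_m=-s$ and solve $w_i-\ell_i=b_i>0$ for $i<m$. The solution is
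$$(w_1,\dots,w_{m-1})^T=R^{-1}(b-sb^0),\qquad b^0=(q_1,0,\dots,0,p_{m-1})^T.$$
Here $I-R$ is the substochastic matrix of weights among the nodes $1,\dots,m-1$. Each of these nodes leads to node $m$ along the weights $p_i>0$. So $R^{-1}\ge I$ entrywise and $R^{-1}b^0>0$.

For generic $b$, exactly one entry $w_k$ with $k<m$ vanishes first as $s$ increases, say at $s=s^*$. For $0<s<s^*$ we have $w\in\mathcal K$.

As $s\downarrow0$, (12) at node $m$ gives $F\to-\infty$. At $s=s^*$ we have $\ell_k=-b_k<0$. So one of the nodes $k\pm1$ is $m$, and the other has a positive entry. Then (12) gives $F\to+\infty$ as $s\uparrow s^*$.

*Step 3) $F$ does not vanish identically on a hyperplane.* Let $H=\{a^Tw=0\}$, where $a\ge0$ has support $\mathcal I$ and $|\mathcal I|\ge2$. Suppose that $F=0$ wherever it is defined on $H$.

If $|\mathcal I\setminus\{k\}|\ge2$, a generic point of $H\cap\{w_k=0\}$ has no other zero entry. By (12), $\ell_k$ vanishes on this subspace. Therefore
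$$\mathcal I\setminus\{k\}=\{k-1,k+1\},\qquad a_{k-1}/a_{k+1}=q_k/p_k.\tag{13}$$

If $|\mathcal I|\ge3$, then (13) holds for every $k$, which forces $m=3$. Multiplying the three ratios gives $\kappa=1$, a contradiction.

If $|\mathcal I|=2$, then (13) holds for every $k\notin\mathcal I$, so $m\le4$. For such $k$ we have $\ell_k=0$ on $H$, and (11) equals $w_k/(p_kw_{k+1})$.

- For $m=4$, $F$ is the sum of two such terms. It is not identically zero, because $w_k$ is a free variable on $H$.
- For $m=3$, let $w_k\to0$ within $H$. Then $F\to J_{k+1}/(w_{k+1}w_{k-1})$. At the limit, $J_k=q_kJ_{k-1}/p_k\ge0$. Also $e_{k+1}>0$, because $w_{k+1}$ and $w_{k-1}$ have opposite signs. Thus $J_{k+1}>0$ by (10), a contradiction.

*Step 4) Choice of the segment.* The given hyperplanes cut $\mathcal K$ into finitely many open convex cells. Coordinate hyperplanes miss $\mathcal K$. Suppose that $F$ takes both signs in no cell. By Step 2, two cells sharing a facet then carry opposite signs, so $F$ vanishes on that facet. Since $F\prod_iw_i$ is a polynomial, $F$ vanishes on the whole hyperplane, contrary to Step 3. Hence $F$ takes both signs in some cell, and this gives the segment. ∎

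Our spirals are built from one waveform. For $\lambda>1$, let
$$G(t)=\frac{(\lambda-1)^3}{2(\lambda+1)(\lambda^2+1)}+\frac{\lambda-1}{\lambda+1}(t-1)-\frac{(t-1)^2}2,\qquad1\le t\le\lambda.\tag{14}$$
One checks that $G(\lambda)=-\lambda^2G(1)$ and $G'(\lambda)=-\lambda G'(1)$. Thus the rule $G(\lambda t)=-\lambda^2G(t)$ extends $G$ to a $C^1$ function on $(0,\infty)$ with $|G''|=1$ almost everywhere. We seek spirals of the form
$$x_i^*(t)=w_i\theta_i^2G(t/\theta_i),\qquad\rho_i=|w_i|.\tag{15}$$
It suffices that $y_i^*$ have simple zeros at $\theta_i$ and $\lambda\theta_i$, and the sign of $w_i$ between them.

**Lemma 5.** If $\mathcal C$ is not detailed balanced, then a spiral exists for some levels $\rho_i>0$.

**Proof:** Positive row scalings of $M$ affect neither spirals nor Kolmogorov's criterion. So assume that $M_{ii}=1$.

*Step 1) A chordless ring.* Take a shortest cycle that violates the criterion. Its length is $m\ge3$. Label its nodes $1,\dots,m$ so that the product of the weights $p_i=a_{i,i+1}$ exceeds that of the weights $q_i=a_{i,i-1}$.

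Suppose that $a_{ij}>0$ for two nonconsecutive ring nodes. This chord and the forward arc from $j$ to $i$ form a shorter cycle, which satisfies the criterion. Hence $a_{ji}>0$. The shorter cycle formed by the reversed chord and the other arc also satisfies the criterion. Multiplying the two identities shows that the ring satisfies it, a contradiction. So the ring has no chords, and Lemma 4 applies to its weights.

*Step 2) Amplitudes.* Call the ring layer $0$. For $d\ge1$, let layer $d$ consist of the nodes of $\mathcal C$ that are not in an earlier layer and have a neighbor in layer $d-1$. Every node of $\mathcal C$ is in some layer.

Apply Lemma 4 to the vectors $(a_{jl})_{l\le m}$ with $j$ in layer $1$. This gives a segment $\omega(s)$, $0\le s\le1$, of ring amplitudes, with $F(\omega(0))<0<F(\omega(1))$. For $j$ in layer $d\ge1$, put
$$b_j=\sum_{l\in\text{layer }d-1}a_{jl}\,\omega_l .$$
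In layer $1$, each $b_j$ has a fixed nonzero sign along the segment. Layer by layer, choose constants $\omega_j$ with $\omega_jb_j<0$. Choose them generically, so that the numbers $b_j$ of the next layer are nonzero.

Set $w_j=\varepsilon^d\omega_j$ in layer $d$. For small $\varepsilon>0$,
$$w_i(Mw)_i>0\qquad\text{for all }i\in\mathcal C\text{ and all }s\in[0,1].\tag{16}$$

*Step 3) Switching times.* In (15), take $\lambda=1+h$ and $\theta_i=1+h^2\vartheta_i/4$, with $\vartheta_m=0$. By (14), uniformly for bounded $\vartheta$,
$$\theta_j^2G(\theta_i/\theta_j)=\frac{h^3}8\big(1+\vartheta_i-\vartheta_j+O(h)\big).$$
Consider the $|\mathcal C|$ equations $y_i^*(\theta_i)=0$ in the unknowns $(s,\vartheta)$. Divide each by $h^3/8$. In layer $d\ge1$, divide also by $\varepsilon^{d-1}$. Let $h\to0$ and then $\varepsilon\to0$. The left sides converge locally uniformly.

With $\Delta_i=\vartheta_i-\vartheta_{i+1}$, and with $\ell_i$ and $J_i$ evaluated at $\omega(s)$, the limit equations are
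$$\omega_i-\ell_i-p_i\omega_{i+1}\Delta_i+q_i\omega_{i-1}\Delta_{i-1}=0\quad\text{on the ring},\tag{17}$$
$$-\sum_{l\in\text{layer }d-1}a_{jl}\,\omega_l(1+\vartheta_j-\vartheta_l)=0\quad\text{in layer }d\ge1.\tag{18}$$

By (10), invertible row operations turn the left sides of (17) into $\Delta_i-J_i/(\omega_i\omega_{i+1})$. The sum of these is $-F(\omega(s))$. The first $m-1$ of them determine $\vartheta_1,\dots,\vartheta_{m-1}$. Since $b_j\ne0$, equations (18) then determine the other entries of $\vartheta$.

So an invertible matrix, continuous in $s$, transforms the limit system into
$$\big(F(\omega(s)),\ \vartheta-\vartheta^0(s)\big)=0,$$
where $\vartheta^0$ is continuous. In the coordinates $(s,\vartheta-\vartheta^0(s))\in[0,1]\times[-1,1]^{|\mathcal C|-1}$, this map satisfies the strict sign conditions of the Poincaré–Miranda theorem. These conditions survive small uniform perturbations. Hence, for a fixed small $\varepsilon$ and all sufficiently small $h$, the exact equations $y_i^*(\theta_i)=0$ have a solution in this box.

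*Step 4) No other zeros.* By self-similarity, $y_i^*(\lambda\theta_i)=0$ as well. Since $G'$ is Lipschitz, for $t\in[\theta_i,\lambda\theta_i]$ we have
$$\dot y_i^*(t)=(Mw)_i\big(h/2-(t-\theta_i)\big)+O(h^2),$$
$$y_i^*(t)=\tfrac12(Mw)_i(t-\theta_i)\big(h-(t-\theta_i)\big)+O(h^3).$$
Let $h$ be small. The first formula shows that both end zeros are simple, and that $y_i^*$ has the sign of $(Mw)_i$ within distance $h/4$ of either end. The second gives the same sign on the rest of the interval. By (16), this is the sign of $w_i$. Thus (15) is a spiral. ∎

**Proof of Theorem 1:** The implication (a)$\Rightarrow$(b) was proved in Section IV-A, and (b)$\Rightarrow$(c) is immediate. If (a) fails, Lemmas 5 and 3 give the final assertion of the theorem. So (c) fails too. ∎

**Proof of Theorem 2:** If the weights are symmetric, apply Theorem 1. Suppose they are not. A circulant graph with a spanning tree is strongly connected, so by Lemma 3 it suffices to find a spiral with $M=L$ and common level $\rho$.

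Put $\tilde G(\phi)=\lambda^{-2\phi}G(\lambda^\phi)$, so that $\tilde G(\phi+1)=-\tilde G(\phi)$. For an integer $k$, take $w_i=\rho$ and $\theta_i=\lambda^{2ki/n}$ in (15). All the equations $y_i^*(\theta_i)=0$ reduce to the single equation
$$N(\lambda):=\sum_la_l\big(\tilde G(0)-\tilde G(-2kl/n)\big)=0.$$

As $\lambda\downarrow1$, the function $\tilde G/(\lambda-1)^2$ tends to the odd function $g$ defined by $g(\phi)=\phi(1-\phi)/2$ on $[0,1]$ and $g(\phi+1)=-g(\phi)$. The Fourier series of $g$ gives
$$\frac{N(\lambda)}{(\lambda-1)^2}\to\sum_la_l\,g(2kl/n)=\frac4{\pi^3}\sum_{j\ge1\text{ odd}}\frac{S(jk)}{j^3},\qquad S(k)=\sum_la_l\sin\frac{2\pi kl}n .$$
The function $S$ is odd. It is not identically zero, because the weights are not symmetric. Choose $k$ with $S(k)=-\max|S|$. Since $\sum_{j\ge3\text{ odd}}j^{-3}<1$, the limit is negative. In particular, some $l_0$ with $a_{l_0}>0$ satisfies $-2kl_0/n\in(0,1)$ modulo $2$.

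As $\lambda\to\infty$, formula (14) shows that $\tilde G$ tends to $-1/2$ on $(0,1]$ and to $1/2$ on $(1,2]$. So the limit of $N(\lambda)$ is at least $a_{l_0}>0$. Hence $N(\lambda)=0$ for some $\lambda>1$.

On $(\theta_i,\lambda\theta_i)$ we have $\ddot x_i^*=-\rho$, so
$$\ddot y_i^*=\sum_la_l(\ddot x_i^*-\ddot x_{i+l}^*)\le0.$$
The term $l_0$ makes the inequality strict on a subinterval. Thus $y_i^*$ is concave, not affine, and zero at both ends. It is therefore positive inside and has simple zeros at the ends. So (15) is a spiral. ∎

### C. Averaging Analysis in the Proofs of Theorems 3 and 4

Both theorems use the following estimate. It is global because the averaging is carried out uniformly over all amplitudes.

**Lemma 6.** Let $A$ be skew-symmetric and $(A,B)$ controllable. Under Assumptions 1 and 2, for each component there are $\varepsilon_0,D_0,C_0>0$ with the following property. Suppose that $0<\varepsilon\le\varepsilon_0$, $Q\eta=\eta$, and
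$$\dot\eta=-\varepsilon(Mw-d),\qquad w_i=e^{-At}Bu_i,\qquad u_i\in\partial\Phi_i(B^Te^{At}\eta_i+\delta_i).$$
If $D=\limsup_{t\to\infty}(\|d\|+\|\delta\|)<D_0$, then $\limsup_{t\to\infty}\|\eta\|\le C_0D$.

**Proof:** We claim that there are $T,C_1,D_0,\varepsilon_0>0$ such that the following holds for $\varepsilon\le\varepsilon_0$. Suppose that $\|\eta(t_0)\|=s>0$ and that $\|d\|+\|\delta\|\le D_0\min\{s,1\}$ after time $t_0$. Put $t_1=t_0+T\max\{s,1\}/\varepsilon$. Then $\|\eta\|\le C_1s$ on $[t_0,t_1]$, and $\|\eta(t_1)\|\le s/2$.

The claim implies the lemma. For $D<D'<D_0$, repeated halving eventually brings $\|\eta\|$ down to $D'/D_0$. Later excursions above this value stay below $C_1D'/D_0$.

The constants $T$ and $C_1$ are fixed below. If the claim fails for them, it fails along a sequence with $\varepsilon\to0$ and $D_0\to0$. Along this sequence put
$$\zeta(\tau)=\frac1s\,\eta\Big(t_0+\frac{\tau\max\{s,1\}}\varepsilon\Big),\qquad\omega=\frac{w}{\min\{s,1\}},\qquad\varphi_i(z)=\frac{\Phi_i(sz)}{s\min\{s,1\}}.$$
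Then $\zeta'=-M\omega+o(1)$. By Lemma 1, uniformly in $s$, we have $\|\omega\|\le C(1+\|\zeta\|)$ and
$$c\min\{\|z\|,\|z\|^2\}\le\varphi_i(z)\le C\max\{\|z\|,\|z\|^2\}.\tag{19}$$

Pass to a subsequence along which $\zeta$ and the convex functions $\varphi_i$ converge locally uniformly, and $\omega$ converges weakly in $L^2$ on bounded intervals. Keep the same names for the limits.

The function $t\mapsto\varphi_i(B^Te^{At}p)$ is almost periodic. So its mean value $\psi_i(p)$ exists, uniformly in the starting time. The function $\psi_i$ is convex. It satisfies (19) with other constants, because controllability bounds the mean of $\|B^Te^{At}p\|^2$ below by $c\|p\|^2$.

Before passing to the limit, the subgradient inequality reads
$$\varphi_i(B^Te^{At}p+\delta_i/s)\ge\varphi_i(B^Te^{At}\zeta_i+\delta_i/s)+\omega_i^T(p-\zeta_i).$$
Integrate it over any $\tau$-interval and take the limit. Here $dt/d\tau\to\infty$, and the continuous limit $\zeta_i$ can be approximated by step functions. We obtain $\psi_i(p)\ge\psi_i(\zeta_i)+\omega_i^T(p-\zeta_i)$ almost everywhere, simultaneously for a countable dense set of $p$. Hence $\omega_i\in\partial\psi_i(\zeta_i)$ and $\zeta'=-M\omega$.

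Put $W=\sum_i\pi_i\psi_i(\zeta_i)$. Convexity gives $\omega^T\Pi\zeta\ge W$. By the chain rule and Lemma 2, while $\zeta\ne0$,
$$W'=-\omega^T\Pi M\omega\le-cW^2/\|\zeta\|^2 .$$
Since $\|\zeta(0)\|=1$, (19) gives a constant $C_1$ with $\|\zeta\|\le C_1-1$. Then $W\ge c\|\zeta\|^2$, so $W'\le-cW$. Hence $\|\zeta(T)\|\le1/4$ for some $T$.

These values of $C_1$ and $T$ depend only on the constants in (19) and Lemma 2, and not on the sequence. Uniform convergence on $[0,T]$ now contradicts the failure of the claim. ∎

**Proof of Theorem 3:** Choose coordinates in which $A=\operatorname{diag}(A_0,A_1)$, with $A_0$ skew-symmetric and $A_1$ Hurwitz. Split $B$ into $B_0,B_1$ and $x_i$ into $x_i^0,x_i^1$ accordingly. Then $(A_0,B_0)$ is controllable. Take $K=(B_0^T,0)$.

The variables $\eta_i=-\varepsilon e^{-A_0t}(Lx^0)_i$ satisfy the equations of Lemma 6 with $\delta=0$ and $d_i=\sum_{j\notin\mathcal C}a_{ij}w_j$. By induction over the components, $d\to0$, so $\eta\to0$, and then $u\to0$ by Lemma 1. Hence $Lx^0\to0$ and $x^1\to0$. ∎

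**Proof of Theorem 4:** Apply Lemma 6 with $A=0$, $B=I$, $\varepsilon=\beta$, $\eta=-\beta\dot y$ and $\delta_i=-\gamma\sigma(y_i)$. Fix $\beta$ small enough for all components. For small $\gamma$, induction over the components gives $\limsup\|z\|\le C\gamma<\underline\rho$. So eventually $u=z$, and on each component (7) becomes
$$\ddot y=-M\big(\beta\dot y+\gamma\sigma(y)\big)-d,$$
where $\sigma$ acts blockwise.

We show by a second induction that $y,\dot y\to0$ and $u\in L^2$. We may thus assume that $d\in L^2$. Let $M^{-1}$ denote the inverse on the range of $Q$, and put $\hat y=y+M^{-1}\dot y/\beta$. Then
$$\dot{\hat y}=-\big(\gamma Q\sigma(y)+M^{-1}d\big)/\beta .$$
The map $\sigma$ is Lipschitz, so $\|\sigma(y)-\sigma(\hat y)\|\le C\|\dot y\|$. Also,
$$(Q\sigma(\hat y))^T\Pi\hat y=\sigma(\hat y)^T\Pi\hat y\ge c\|\sigma(\hat y)\|\|\hat y\|,$$
which gives $\|Q\sigma(\hat y)\|\ge c\|\sigma(\hat y)\|$.

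Define
$$W=\sum_i\pi_i\int_0^{\|\hat y_i\|}\min\{s,1\}\,ds+\tfrac12\dot y^T\Pi\dot y .$$
By Lemma 2, with constants independent of $\gamma$,
$$\dot W\le-c\gamma\|\sigma(\hat y)\|^2-(c-C\gamma)\|\dot y\|^2+C\gamma\|\sigma(\hat y)\|\|\dot y\|+C\big(\|\sigma(\hat y)\|+\|\dot y\|\big)\|d\| .$$
For small $\gamma$, the first three terms form a negative definite quadratic form. Therefore $\sigma(\hat y)$ and $\dot y$ lie in $L^2$. Both are Lipschitz in time, so both tend to zero. Hence $y\to0$ and $u\in L^2$, which completes the induction. ∎

## V. A Numerical Example

Take three agents on a line with saturation level $1$, where agent $i$ measures only agent $i+1$ modulo $3$, with weight $1$. Without saturation, protocol (3) achieves consensus whenever $\beta^2>\alpha/6$. For such gains the saturated network also converges from all initial states near consensus.

In the proof of Theorem 2, take $k=-1$ and write $\lambda=b^3$. The equation $N(\lambda)=0$ becomes $G(b^2)=b^4G(1)$. By (14), this simplifies to
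$$b^3+b^2-b-2=0.$$
Thus $b\approx1.2056$ and $\lambda\approx1.752$, and the spiral is
$$x_i^*(t)=b^{-4i}G(b^{2i}t).$$
Each full oscillation lasts $\lambda^2\approx3.07$ times as long as the previous one, and its amplitude is $\lambda^4\approx9.43$ times as large. By Lemma 3, for every $\alpha,\beta>0$ the saturated network has a solution with this asymptotic behavior. By Theorem 4, the same network reaches global consensus under (6) with suitable gains.

## VI. Conclusions

We have shown that linear protocols give global consensus of double integrators for all input constraint sets if and only if every component of the network is detailed balanced. Without this condition, suitable saturation levels produce quadratic divergence under every linear protocol, and equal levels suffice on circulant graphs. The proof constructs a self-similar relay solution on a shortest unbalanced cycle, extends it to the whole component, and transfers it to the saturated system. Neutrally stable agents, and double integrators under a static nonlinear protocol, need only a directed spanning tree, even with nonconvex constraints.

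We have not determined whether equal saturation levels force divergence on every graph that violates the balance condition. The extension of the positive results to switching graphs and delays also remains open.

## References

[1] P. Lin, W. Ren and H. Gao, "Distributed velocity-constrained consensus of discrete-time multi-agent systems with nonconvex constraints, switching topologies, and delays," *IEEE Trans. Autom. Control*, vol. 62, no. 11, 2017; arXiv:2003.01849.

[2] W. Ren, "On consensus algorithms for double-integrator dynamics," *IEEE Trans. Autom. Control*, vol. 53, no. 6, pp. 1503–1509, 2008.

[3] Y. Li, J. Xiang and W. Wei, "Consensus problems for linear time-invariant multi-agent systems with saturation constraints," *IET Control Theory Appl.*, vol. 5, no. 6, pp. 823–829, 2011.

[4] Z. Meng, Z. Zhao and Z. Lin, "On global leader-following consensus of identical linear dynamic systems subject to actuator saturation," *Syst. Control Lett.*, vol. 62, no. 2, pp. 132–142, 2013.

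[5] T. Yang, Z. Meng, D. V. Dimarogonas and K. H. Johansson, "Global consensus for discrete-time multi-agent systems with input saturation constraints," *Automatica*, vol. 50, no. 2, pp. 499–506, 2014.

[6] Z. Liu, A. Saberi, A. A. Stoorvogel and M. Zhang, "Passivity-based state synchronization of homogeneous multiagent systems via static protocol in the presence of input saturation," *Int. J. Robust Nonlinear Control*, vol. 28, no. 7, pp. 2720–2741, 2018.

[7] K. Zhang, B. Zhou and G. Wen, "Global leader-following consensus of double-integrator multiagent systems by fully distributed bounded linear protocols," *IEEE Trans. Autom. Control*, vol. 67, pp. 4846–4853, 2022.

[8] Z. Liu, A. Saberi and A. A. Stoorvogel, "Scalable global state synchronization of discrete-time double integrator multi-agent systems with input saturation via linear protocol," arXiv:2204.02129, 2022.

[9] Z. Liu, A. Saberi, A. A. Stoorvogel and D. Nojavanzadeh, "Global regulated state synchronization for homogeneous networks of non-introspective agents in presence of input saturation: Scale-free nonlinear and linear protocol designs," *Automatica*, vol. 119, 109041, 2020.

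[10] T. C. Silva and M. A. Hsieh, "Local input-to-state stability for consensus in the presence of intermittent communication and input saturation," arXiv:2605.24132, 2026.

[11] A. T. Fuller, "In-the-large stability of relay and saturating control systems with linear controllers," *Int. J. Control*, vol. 10, pp. 457–480, 1969.

[12] E. Asplund, "Čebyšev sets in Hilbert space," *Trans. Amer. Math. Soc.*, vol. 144, pp. 235–240, 1969.

[13] A. R. Teel, "Global stabilization and restricted tracking for multiple integrators with bounded controls," *Syst. Control Lett.*, vol. 18, pp. 165–171, 1992.

[14] F. P. Kelly, *Reversibility and Stochastic Networks*. Wiley, 1979.

[15] W. Kulpa, "The Poincaré–Miranda theorem," *Amer. Math. Monthly*, vol. 104, pp. 545–550, 1997.

[16] J.-P. Aubin and A. Cellina, *Differential Inclusions*. Springer, 1984.
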